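# Complete semi-Segal n-types are univalent n-categories for every n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capriotti and Kraus proved in homotopy type theory that, for n ≤ 2, complete semi-Segal n-types are equivalent to univalent n-categories defined by explicit composition, identities and coherences. We give the explicit definition for every n, using associahedra, and prove the equivalence for every n. We also answer their question whether degeneracy structures are unique for n > 2, and determine exactly which unit axioms of an n-category are redundant.

## 1. Introduction

Throughout, "n-category" means (n,1)-category. HoTT is the type theory of [UF] with Σ-, Π-, identity and unit types, function extensionality and a univalent universe 𝒰.

### Previous results

Capriotti and Kraus [CK, Thm 6.2] proved that, for n ∈ {0,1,2}, the type of complete semi-Segal n-types is equivalent to the type of univalent n-categories. For n = 1 these are the categories of [AKS]. In [CK, §6] they leave two questions open.

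1. Can n-categories with explicit composition and identities be defined for every n, and does the equivalence extend? They name the combinatorics of higher associahedra as the obstacle.
2. Does a semi-Segal n-type have at most one degeneracy structure when n > 2? This is left open even in the complete case.

To my knowledge, n ≤ 2 has remained the best result on both. In type theory, the existence of degeneracies follows from an argument sketched by Kraus and Sattler [KS]. Kraus [Kr] proved that having identities in the sense of idempotent equivalences is a proposition; this involves only the lowest levels of structure.

Outside type theory, existence and uniqueness theorems for *fully coherent* units are due to Lurie [Lu], Harpaz [Har], Muro [Mu], Steimle [Ste], Haugseng [Hau] and Oldervoll [Ol]. Joyal and Kock [JK] treat monoidal 2-categories. These theorems do not answer question 2, because the degeneracy structures of [CK] omit the identity $s_is_j=s_{j+1}s_i$ and all its coherences.

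Lurie [Lu, §4.1.6] also relates associahedra to non-unital $A_n$-algebras in a monoidal ∞-category. The non-unital part of Theorem B below is a many-object, type-theoretic counterpart of that result.

### New results

A *shape* is a finite downward closed set $D\subseteq\mathbb N^2$. Put $D_r=\{(a,b):a+b<r\}$. For $D\subseteq D_m$, Section 4 defines a type $\mathsf{Wild}_{m,D}$ without reference to semisimplicial types. Its elements consist of objects, morphisms and the following data:

- composition, and a coherence cell for each associahedron $K_3,\dots,K_m$;
- a unit cell $\nu_{a,b}$ for each $(a,b)\in D$. The cell $\nu_{0,0}$ gives the identities. The others govern the insertion of one identity between $a$ morphisms and $b$ morphisms.

The type $\mathsf{Cat}_n$ of *univalent n-categories* consists of the univalent elements of $\mathsf{Wild}_{n+2,D_{n+1}}$ whose hom-types are (n−1)-types. For n ≤ 2 this recovers the notion in [CK].

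**Theorem A.** For every n ≥ 0, HoTT proves that $\mathsf{Cat}_n$ is equivalent to the type of complete semi-Segal n-types.

**Theorem B.** For every m ≥ 1 and every shape $D\subseteq D_m$, the type $\mathsf{Wild}_{m,D}$ is equivalent to the type of m-restricted semi-Segal types with degeneracies of shape D. The equivalences preserve objects, morphisms, composition and identities, and commute with forgetting cells. No truncation is assumed.

Write $\mathsf{Deg}_r(y)$ for the type of degeneracy structures of shape $D_r$ at an object $y$.

**Theorem C.** Let $y$ be an object of an m-restricted semi-Segal type, where m ≥ 2.

1. If $y$ is the target of a neutral edge, then $\mathsf{Deg}_{m-1}(y)$ has an element.
2. If $\mathsf{Deg}_m(y)$ has an element, then the restriction $\mathsf{Deg}_m(y)\to\mathsf{Deg}_{m-1}(y)$ factors through a contractible type.
3. If m = n+2 and the hom-types are (n−1)-types, then $\mathsf{Deg}_{n+1}(y)$ is a proposition.

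In an n-category, the n+1 cells $\nu_{a,b}$ with $a+b=n$ inhabit propositions. We call them the *unit axioms*.

**Theorem D.** For n ≥ 2, the unit axioms $\nu_{0,n}$ and $\nu_{n,0}$ can both be omitted without changing $\mathsf{Cat}_n$ up to equivalence. None of the other n−1 unit axioms follows from the rest of the definition.

Theorems A and B answer question 1, and Theorem C answers question 2. For n = 2, the redundancy in Theorem D is Kelly's [Ke]; see also [CK, Lemma 4.3]. The definitions of tricategory [GPS] and of Trimble's tetracategory [Ho] omit the corresponding axioms.

As in [CK], all dimensions are external numerals, so each theorem is a schema. I do not obtain a statement for an internal variable $n:\mathbb N$. Defining semisimplicial types uniformly in HoTT remains open; see [Any].

## 2. Semi-Segal types

We identify a telescope, meaning a finite list of dependently typed variables, with its iterated Σ-type.

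An *m-restricted semisimplicial type* $X$ consists of families $A_p:X(\partial\Delta^p)\to\mathcal U$ for $0\le p\le m$. Here, for a subcomplex $L$ of a simplex, $X(L)$ is the telescope with one variable
$$x_S:A_{|S|-1}\big((x_R)_{\emptyset\ne R\subsetneq S}\big)$$
for each simplex $S$ of $L$. Write $X_p=X(\Delta^p)$, $\mathsf{Ob}=A_0$ and $\mathsf{Hom}=A_1$.

The *spine* of $\Delta^p$ consists of its vertices and the edges $\{i-1,i\}$. We write $\mathsf{Sp}_p$ for the corresponding telescope of $p$ composable morphisms. The *horn* $\Lambda^p_i$ omits the simplices $[p]$ and $[p]\setminus i$. The *fillers* of a horn in $X$ form its fibre under $X_p\to X(\Lambda^p_i)$.

We use the following definitions from [CK].

- $X$ is *semi-Segal* if every $\Lambda^p_1$-horn with $2\le p\le m$ has a contractible type of fillers.
- An edge $e$ is *neutral* if all $\Lambda^2_0$-horns with $x_{01}\equiv e$ and all $\Lambda^2_2$-horns with $x_{12}\equiv e$ have contractible types of fillers.
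- $X$ is *complete* if, for each $y$, the type of neutral edges with target $y$ is contractible.
- A *semi-Segal n-type* is an (n+2)-restricted semi-Segal type whose hom-types are (n−1)-types.

The lemmas in this section are standard. Their low-dimensional cases appear in [CK].

**Lemma 2.1.** Let $X$ be an m-restricted semi-Segal type and let $2\le p\le m$.

- (a) The map $X_p\to\mathsf{Sp}_p$ is an equivalence, and inner $p$-horns have contractible types of fillers.
- (b) A $\Lambda^p_0$-horn with $x_{01}$ neutral has a contractible type of fillers. So does a $\Lambda^p_p$-horn with $x_{p-1,p}$ neutral.
- (c) If the hom-types are (n−1)-types and $p\le n+2$, then $A_p$ is a family of (n−p)-types.

*Proof.* (a) Call $L\subseteq L'$ *good* if $X(L')\to X(L)$ is an equivalence. We induct on $p$. For $0<i<p$, the inclusion of the spine in $\Delta^{[0,i]}\cup\Delta^{[i,p]}$ is good by induction.

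The remaining simplices have vertices on both sides of $i$. They come in pairs $(S\setminus i,S)$ with $i\in S$. Attach these pairs in order of increasing $|S|$. Each step fills an inner horn. Every step but the last has dimension less than $p$, and just before the last we have $\Lambda^p_i$. Hence, using only the levels below $p$,
$$X(\Lambda^p_i)\to\mathsf{Sp}_p\ \text{ is an equivalence.}\tag{1}$$
Two-out-of-three gives the first claim when $i=1$, and then the second claim for all $i$.

(b) By symmetry we treat $\Lambda^p_0$. The case $p=2$ is the definition. For $p\ge3$, let $N$ be $\Delta^p$ without the four simplices containing $[p]\setminus\{0,2\}$.

The inclusions $N\subset\Lambda^p_2\subset\Delta^p$ each fill an inner horn. The inclusion $N\subset\Lambda^p_0$ fills a $\Lambda^{p-1}_0$-horn with first edge $x_{01}$. So, over a point of $X(N)$ with $x_{01}$ neutral, the fibres of $X_p$ and of $X(\Lambda^p_0)$ are contractible, by (a) and by induction respectively. The projection between these two fibres is therefore an equivalence.

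(c) Let $u$ be a $\Lambda^p_1$-horn. Its type of fillers $\sum_zA_p(u,z)$ is contractible. If $c(u)$ is the first component of the centre, then
$$A_p(u,z)\simeq(c(u)=z).\tag{2}$$
This is an identity type of an instance of $A_{p-1}$, so the claim follows by induction. ∎

Write $X_k(f)$ and $Z_k(f)$ for the fibres of $X_k$ and $X(\partial\Delta^k)$ over $f:\mathsf{Sp}_k$.

**Lemma 2.2.** Let $X$ be a (k−1)-restricted semi-Segal type, where k ≥ 2. The type of its extensions to a k-restricted semi-Segal type is equivalent to $\prod_fZ_k(f)$. The equivalence takes, for each $f$, the boundary of the centre of $X_k(f)$.

*Proof.* By (1), the condition on $A_k$ says that $\sum_{z:Z_k(f)}A_k(z)$ is contractible for each $f$. For any $Z:\mathcal U$, the map
$$\Big(\sum_{P:Z\to\mathcal U}\mathsf{isContr}\big(\textstyle\sum_zP(z)\big)\Big)\to Z$$
that takes the first component of the centre is an equivalence. Indeed, by univalence it has the inverse $z\mapsto(z=-)$. Apply this for each $f$. ∎

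For $p=2$, formula (2) defines composition and gives $A_2(f,g,h)\simeq(g\circ f=h)$. The fillers of outer 2-horns are thus the fibres of $-\circ e$ and $e\circ-$. Hence
$$e\text{ is neutral}\iff\text{all the maps }-\circ e\text{ and }e\circ-\text{ are equivalences.}\tag{3}$$
If m ≥ 3, filling $\Lambda^3_1$-horns shows that composition is associative.

Suppose that composition is associative and has identities satisfying the unit laws. An *isomorphism* is a morphism with a left inverse and a right inverse. The structure is *univalent* if the map $(x=y)\to(x\cong y)$ that sends $\mathsf{refl}$ to the identity is always an equivalence.

**Lemma 2.3** ([CK, Lemmas 5.3 and 5.6]). In this situation, univalence is equivalent to completeness.

*Proof.* By (3), an isomorphism is neutral. Conversely, the types of left and of right inverses of a neutral edge are fibres of equivalences, so they are contractible. Thus being an isomorphism is a proposition equivalent to being neutral. Completeness then says that each $\sum_x(x\cong y)$ is contractible. This is equivalent to univalence by [UF, Thm 4.7.7]. ∎

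## 3. Degeneracies and the proof of Theorem C

Fix an m-restricted semi-Segal type $X$, an object $y$ and a nonempty shape $D$. Let $X_{a,b}(y)$ be the telescope of $(a+b)$-simplices with $y$ substituted for vertex $a$. We call that vertex *marked*.

Suppose $a+b+p\le m$ for all $(a,b)\in D$. A *p-expansion* $t$ assigns to each $x:X_{a,b}(y)$, for $(a,b)\in D$, an $(a+p+b)$-simplex $t(x)$. In it the marked vertex is replaced by $p+1$ consecutive *new* vertices, indexed by $[p]$. We require the following to hold judgmentally:

- $t(x)$ agrees with $x$ on faces that contain no new vertex;
- $t$ commutes with deleting an unmarked vertex.

These rules are built into a telescope. It has one field
$$t^{a,b}_R:\prod_{x:X_{a,b}(y)}A_{a+b+|R|-1}(\dots)$$
for each $(a,b)\in D$ and each nonempty $R\subseteq[p]$. Consider a face of $t(x)$ with new vertices $R$ and unmarked vertices $V$. If $R$ is empty, its component is $x_V$. Otherwise its component is the appropriate field $t_R$, applied to the face of $x$ spanned by $V$ and the marked vertex. The arguments "…" are the components on proper faces, given by the same rule. They involve only fields with smaller $(R,a,b)$.

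Restricting to a subset of the new vertices gives a *face* of an expansion. So we can speak of horns of expansions and their fillers. The *base* of $t$ is the $p$-simplex $t(y)$, given by the fields with $(a,b)=(0,0)$. The identity $\iota(x)=x$ is a 0-expansion.

**Definition.** A *degeneracy structure of shape D at y* is a 1-expansion $s$ whose two vertices are $\iota$. A *degeneracy structure of shape D* consists of one at each $y$. For empty $D$ there is no data.

Thus $s(x)$ repeats the marked vertex of $x$. The fields are
$$s^{a,b}:\prod_xA_{a+b+1}(\partial s(x)),$$
where the boundary $\partial s(x)$ is determined by earlier fields. For $D=D_r$ these are maps $s_a:X_k\to X_{k+1}$, for $k<r$, that satisfy the face–degeneracy identities judgmentally. This is the notion of [CK, §4.2], written out there for r ≤ 3.

If $D\supseteq D_2$, the fields $s^{1,0}$ and $s^{0,1}$ give the unit laws for the edge $s(y)$. So $s(y)$ is neutral by (3).

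**Lemma 3.1.** Let $p\in\{1,2\}$ and $j\in\{0,p\}$. Take a $\Lambda^p_j$-horn of expansions, where $\Lambda^1_j$ means the vertex $j$. Take also a filler of its base whose first edge (if $j=0$) or last edge (if $j=p$) is neutral. Then the fillers with this base form a contractible type.

*Proof.* The missing fields are the pairs $\big(t^{a,b}_{[p]\setminus j},\,t^{a,b}_{[p]}\big)$ with $(a,b)\ne(0,0)$. Order them by increasing $a+b$.

Suppose the earlier pairs are given, and let $x:X_{a,b}(y)$. Then every component of $t(x)$ is determined, except the top one and the one opposite vertex $a+j$. So the type of the next pair is equivalent to the product, over $x$, of the types of fillers of a $\Lambda^{a+p+b}_{a+j}$-horn in $X$.

This horn is inner unless $a=j=0$, or $b=0$ and $j=p$. In those cases its first or last edge, respectively, is the given neutral edge. By Lemma 2.1, each pair therefore ranges over a contractible type. ∎

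**Proof of Theorem C.** We use horns of expansions of shape $D_{m-1}$. On this shape $a+b+2\le m$, so Lemma 3.1 applies.

(1) Let $e:z\to y$ be neutral. Lemma 3.1 for $\Lambda^1_1$ gives a 1-expansion $\tilde e$ with target $\iota$ and base $e$. Form the $\Lambda^2_0$-horn whose edges 01 and 02 are both $\tilde e$. Its base has a filler because $e$ is neutral. So the horn has a filler by Lemma 3.1. The edge 12 of that filler is a 1-expansion from $\iota$ to $\iota$.

(2) Fix an element of $\mathsf{Deg}_m(y)$, and let $s$ be its restriction to $D_{m-1}$. Since m ≥ 2, the edge $s(y)$ is neutral. Let $\Phi$ be the type of fillers of the $\Lambda^2_0$-horn whose edges 01 and 02 are both $s$. The fillers of its base form a contractible type, so $\Phi$ is contractible by Lemma 3.1. Taking the edge 12 gives a map $\Phi\to\mathsf{Deg}_{m-1}(y)$.

Now let $s':\mathsf{Deg}_m(y)$ be arbitrary. For $x:X_{a,b}(y)$ with $(a,b)\in D_{m-1}$, mark the second copy of $y$ in $s(x)$. This gives an element of $X_{a+1,b}(y)$, and $(a+1,b)\in D_m$. So we may define
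$$t(x):\equiv s'(s(x)).$$
This is a 2-expansion. Deleting the new vertex 1 or 2 gives $s(x)$, because both vertices of $s'$ are $\iota$. The new vertex 0 is unmarked from the point of view of $s'$, so deleting it commutes with $s'$ and gives $s'(x)$.

Thus $t:\Phi$, and its edge 12 is the restriction of $s'$. The map $s'\mapsto t$ gives the required factorisation.

(3) By Lemma 2.1(c), $A_{n+2}$ is a family of contractible types. So $\mathsf{Deg}_{n+2}(y)\to\mathsf{Deg}_{n+1}(y)$ is an equivalence. If $\mathsf{Deg}_{n+1}(y)$ has an element, it is then a retract of a contractible type by (2). Hence it is a proposition. ∎

Double degeneracies like $t$ are used in [Ste] and [KS] to construct degeneracies. Uniqueness comes from composing two different structures $s$ and $s'$.

## 4. Explicit n-categories

In HoTT, path composition and $\mathsf{ap}$ satisfy their laws only up to higher paths. This makes the boundary of a large associahedron hard to write down directly. We first construct a strict topological operad of terms. In it Stasheff's definition makes literal sense, and we read the required types off from that definition. This section and the next argue in the metatheory, and their conclusions are types and terms of HoTT.

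### 4.1 Spaces of terms

For a context Γ, let $\mathbf T(\Gamma)$ be the category of telescopes over Γ and maps over Γ, modulo judgmental equality. It is a category of fibrant objects. Its fibrations are the projections, up to isomorphism, and its weak equivalences are the provable equivalences [AKL]. Let $\mathcal C(\Gamma)$ be its ∞-categorical localisation. We use the following standard facts; see [Ka] and [Ci, Ch. 7].

- **(F1)** $\mathcal C(\Gamma)$ has finite limits. The localisation preserves the terminal object and pullbacks along projections. Every morphism is homotopic to one given by a term, and it is invertible exactly when that term is provably an equivalence.
- **(F2)** $\mathcal C(\Gamma.\Theta)\simeq\mathcal C(\Gamma)/\Theta$. Substitution presents pullback, Π presents its right adjoint, and identity types present diagonals.

For $\Theta,H\in\mathbf T(\Gamma)$, define a category $\mathrm{Coc}_\Gamma(\Theta,H)$. Its objects are pairs $(Y,h)$, where $Y$ is a provably contractible telescope over $\Gamma.\Theta$ and $h:\Theta.Y\to H$ is a map over Γ. Its morphisms are maps $Y\to Y'$ over $\Gamma.\Theta$ that commute judgmentally with the maps to $H$.

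Let $\mathrm{Tm}_\Gamma(\Theta,H)$ be the classifying space of this category, in compactly generated spaces. It is strictly functorial in Θ and $H$. The next lemma is the usual description of mapping spaces by fractions [Ci, §7.2].

**Lemma 4.1.** $\mathrm{Tm}_\Gamma(\Theta,H)\simeq\mathrm{Map}_{\mathcal C(\Gamma)}(\Theta,H)$, naturally in Θ and $H$.

*Proof.* For a trivial fibration $H'\to H$, the functor $\mathrm{Coc}(\Theta,H')\to\mathrm{Coc}(\Theta,H)$ has a right adjoint given by pullback. So $\mathrm{Tm}(\Theta,-)$ inverts trivial fibrations. By Ken Brown's lemma it inverts all weak equivalences.

Let $\mathcal W$ be the category of contractible telescopes over $\Gamma.\Theta$. By Thomason's theorem,
$$\mathrm{Tm}(\Theta,-)\simeq\operatorname{hocolim}_{Y\in\mathcal W^{op}}\mathbf T(\Gamma)(\Theta.Y,-).$$
Let $F$ be a space-valued functor that inverts weak equivalences. Since $\mathcal W$ has a terminal object,
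$$\mathrm{Nat}(\mathrm{Tm}(\Theta,-),F)\simeq\operatorname{holim}_{Y\in\mathcal W}F(\Theta.Y)\simeq F(\Theta).$$
So the map $\mathbf T(\Gamma)(\Theta,-)\to\mathrm{Tm}(\Theta,-)$, which is natural in Θ, is universal among maps to such functors. The map to $\mathrm{Map}_{\mathcal C(\Gamma)}(\Theta,-)$ has the same universal property. ∎

### 4.2 The operad of terms

Let $G$ be the context $(\mathsf{Ob}:\mathcal U,\ \mathsf{Hom}:\mathsf{Ob}\to\mathsf{Ob}\to\mathcal U)$. Over $\mathsf{Sp}_k=(x_0,\dots,x_k,f_1,\dots,f_k)$, put $H_k=\mathsf{Hom}(x_0,x_k)$.

Let Γ extend $G$. A *k-ary operation* is a contractible telescope $Y$ over $\Gamma.\mathsf{Sp}_k$, together with a term $h:H_k$ over $Y$. Operations compose by
$$(Y,h)\circ_j(Y',h')=\big(Y'.\,Y[h'/f_j],\ h[h'/f_j]\big).$$
The operad laws hold up to reordering variables.

To make them strict, let the objects of $\mathcal E_\Gamma(k)$ be planar trees with $k$ leaves whose vertices are labelled by operations of matching arity. Such a tree has a composite operation, with one block of variables for each vertex. A morphism of trees is a morphism between their composites. The tree without vertices has the empty telescope and the term $f_1$.

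Grafting of trees, with the blockwise action on morphisms, makes $\mathcal E_\Gamma$ a strict non-symmetric operad in categories. It is strictly natural in Γ. Passing to composites is an equivalence from $\mathcal E_\Gamma(k)$ to the category of $k$-ary operations.

Hence $E_\Gamma=|\mathcal E_\Gamma|$ is a topological operad. By Lemma 4.1 and (F2), naturally in Γ,
$$E_\Gamma(k)\simeq\mathrm{Map}_{\mathcal C(G)}\big(\Gamma,\ \textstyle\prod_{\mathsf{Sp}_k}H_k\big).\tag{4}$$

### 4.3 The definition

Let $\mathcal K_k$ be the poset of sets of pairwise non-crossing diagonals of the polygon with vertices $0,\dots,k$, ordered by inclusion. Its elements are equivalently the planar trees with $k$ leaves in which every vertex has arity at least 2. Leaf $j$ corresponds to the side $\{j-1,j\}$. The poset $\mathcal K_1$ is a point.

For k ≥ 2, the space $K_k=|\mathcal K_k|$ is Stasheff's associahedron [Sta]. It is a (k−2)-ball with boundary $|\partial\mathcal K_k|$, where $\partial\mathcal K_k=\mathcal K_k\setminus\{\emptyset\}$. Its facets are the images of the grafting maps $\circ_j:K_p\times K_q\to K_k$ with $p,q\ge2$. For k ≥ 1, collapsing the side $\{a,a+1\}$ gives a monotone map $\sigma_a:\mathcal K_{k+1}\to\mathcal K_k$.

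Let $D\subseteq D_m$. An *(m,D)-structure* in a topological operad $E$ consists of the following.

- Maps $\mu_k:K_k\to E(k)$ for $1\le k\le m$, with $\mu_1=\mathrm{id}$ and $\mu(t\circ_jt')=\mu(t)\circ_j\mu(t')$.
- A point $e=\nu_{0,0}\in E(0)$, if $D$ is nonempty.
- For each $(a,b)\in D$ with $k=a+b\ge1$, a homotopy
$$\nu_{a,b}:K_{k+1}\times[0,1]\to E(k)\quad\text{from }\mu_k(\sigma_at)\text{ to }\mu_{k+1}(t)\circ_{a+1}e.$$

On facets, these homotopies must satisfy
$$\nu(t\circ_jt',\tau)=\begin{cases}\mu(t)\circ_j\nu(t',\tau)&\text{if leaf }a+1\text{ belongs to }t',\\ \nu(t,\tau)\circ_{j'}\mu(t')&\text{if it belongs to }t.\end{cases}$$
The suppressed indices of ν count the leaves on either side of the distinguished leaf. The index $j'$ is the position of leaf $j$ after the distinguished leaf is deleted. The $\nu_{a,b}$ are the cells with a single unit among the unital associahedra of Muro and Tonks [MT]. They follow the pattern of Trimble's unit cells [Ho].

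Order the cells as $\mu_2,\dots,\mu_m$, followed by the $\nu_{a,b}$ in order of increasing $a+b$. Each cell is a map on a ball, of dimension $k-2$ for $\mu_k$ and $a+b$ for $\nu_{a,b}$. The conditions prescribe exactly its boundary in terms of earlier cells. The prescriptions agree on overlaps. On the face indexed by a tree, each gives the composite along that tree with μ at every vertex, except for ν at the vertex carrying the distinguished leaf.

Let $\mathrm{Str}_{m,D}(\Gamma)$ be the space of (m,D)-structures in $E_\Gamma$. By a *0-cell* of a type we mean an element. By a *(d+1)-cell* we mean an identification between two parallel $d$-cells.

**Proposition 4.2.** The presheaf $\mathrm{Str}_{m,D}$ is represented in $\mathcal C(G)$ by a telescope with one field for each cell. The cells $\mu_2$ and $\nu_{0,0}$ give a composition operation and identities. A cell of arity $k$ and dimension $d\ge1$ gives a field
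$$\prod_{f:\mathsf{Sp}_k}u(f)=v(f),$$
where $u$ and $v$ are parallel (d−1)-cells of $\mathsf{Hom}(x_0,x_k)$ built from earlier fields.

*Proof.* Adding a cell means pulling back the Serre fibration $E_\Gamma(k)^{\mathbb D^d}\to E_\Gamma(k)^{S^{d-1}}$ along the prescribed boundary. By (4), this fibration is represented by the result of applying $\prod_{\mathsf{Sp}_k}$ to the diagonal $H_k\to H_k^{S^{d-1}}$. For $d=0$, the new field is therefore $\prod_{\mathsf{Sp}_k}H_k$.

For $d\ge1$, the object $H_k^{S^{d-1}}$ is presented by the telescope of parallel pairs $(u,v)$ of (d−1)-cells, and the diagonal by the family $u=v$. This follows by induction from (F2) and $S^d=\mathbb D^d\cup_{S^{d-1}}\mathbb D^d$.

Suppose the earlier cells are represented by a telescope. By the Yoneda lemma and (F1), the boundary map is given by terms $(u,v)$ over that telescope. The pullback is then obtained by substitution. ∎

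**Definition.** $\mathsf{Wild}_{m,D}$ is $G$ followed by this telescope. By the Yoneda lemma and (F1), different choices of boundary terms give provably equivalent types. The type $\mathsf{Cat}_n$ is defined from it as in the introduction.

The cells $\mu_2,\mu_3,\mu_4$ are composition, the associator and the pentagon. The cells $\nu_{1,0}$ and $\nu_{0,1}$ are the unitors. The cells $\nu_{2,0},\nu_{1,1},\nu_{0,2}$ are squares with one constant side; they are the three triangles of [CK, Def. 4.1]. Agreement with the types of [CK] also follows formally from Theorem B and [CK, Thms 3.6 and 4.9].

## 5. Proof of Theorem B

Let $\mathsf{Seg}_{m,D}$ be the context of m-restricted semi-Segal types with degeneracies of shape $D$. It extends $G$ by one block for each cell. For $\mu_k$ the block is $A_k$ with its horn condition. For $\nu_{a,b}$ it is $s^{a,b}$, quantified over $y$.

### 5.1 The comparison map

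For $T\in\mathcal K_k$, let $\Delta^T\subseteq\Delta^k$ be the union of the simplices spanned by the polygons that $T$ cuts out, as in [DK]. A simplex $S$ belongs to $\Delta^T$ exactly when no diagonal of $T$ has vertices of $S$ strictly on both sides.

Work in the context $\mathsf{Seg}_{m,D}$. For k ≥ 2, let $O_k$ be the operation with telescope $X_k(f)$ and term $x_{0k}$. This telescope is contractible by Lemma 2.1(a).

Let $O_T$ be the tree $T$ with each vertex of arity $p$ labelled by $O_p$. Its composite telescope is the fibre of $X(\Delta^T)$ over the spine. Restriction makes $T\mapsto O_T$ a functor $\mathcal K_k\to\mathcal E(k)$ that is strictly compatible with grafting. Let $\mu_k$ be its realisation.

Let $e$ be the nullary operation with empty telescope and term $s(x_0)$. For $(a,b)\in D$ with $k=a+b\ge1$, and for $T\in\mathcal K_{k+1}$, define
$$s_T:O_{\sigma_aT}\to O_T\circ_{a+1}e$$
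as follows. For a simplex $S$ of $\Delta^T$, let $\bar S$ be its image under the collapse $[k+1]\to[k]$. If $\{a,a+1\}\not\subseteq S$, then $(s_Tx)_S$ is $x_{\bar S}$. Otherwise it is the top component of $s(x|_{\bar S})$.

This formula does not depend on $T$, so $s_T$ is natural in $T$. It applies $s$ in the polygon containing the side $\{a,a+1\}$ and leaves the other polygons unchanged. So it is compatible with grafting.

Let $J$ be the poset $0>*<1$, so that $|J|=[0,1]$. Define a functor $\mathcal K_{k+1}\times J\to\mathcal E(k)$ by sending $T$ to the span
$$O_{\sigma_aT}\xleftarrow{\ \mathrm{id}\ }O_{\sigma_aT}\xrightarrow{\ s_T\ }O_T\circ_{a+1}e.\tag{5}$$
Let $\nu_{a,b}$ be its realisation.

We have defined a point $\xi\in\mathrm{Str}_{m,D}(\mathsf{Seg}_{m,D})$. It gives a map $\mathsf{Seg}_{m,D}\to\mathsf{Wild}_{m,D}$ over $G$ that commutes with forgetting cells. We shall show that this map is an equivalence.

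### 5.2 Two lemmas

For a finite poset $Q$, let $Q^\triangleleft$ be $Q$ with a new least element ⊥.

**Lemma 5.1.** Let $Y:Q\to\mathcal E_\Gamma(k)$ be a functor. Let $Z$ be the limit of the objects $Y_q\to H_k$ in $\mathcal C(\Gamma.\mathsf{Sp}_k)/H_k$. Then $\prod_{\mathsf{Sp}_k}Z$ represents the presheaf
$$\Theta\mapsto\{\text{extensions of }|Y|:|Q|\to E_{\Gamma.\Theta}(k)\text{ to }|Q^\triangleleft|\}.$$
If over $\Gamma.\Theta$ the functor $Y$ extends to $Q^\triangleleft$, then its realisation corresponds to the section $1\simeq Y_\bot\to Z$.

*Proof.* Put $F(-)=\mathrm{Tm}_{\Gamma.\mathsf{Sp}_k}(\Theta,-)$ and $H=H_k$. We may replace $E_{\Gamma.\Theta}(k)$ by the naturally equivalent space $F(H)$. By Lemma 4.1, $F$ preserves finite homotopy limits, and each $F(Y_q)$ is contractible.

Consider the functors $Q_{\le q}\to\mathrm{Coc}(\Theta,Y_q)$ given by $q'\mapsto(Y_{q'}\to Y_q)$. They define a point of the Bousfield–Kan homotopy limit
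$$\operatorname{holim}_qF(Y_q)=\mathrm{Nat}_q\big(|Q_{\le q}|,F(Y_q)\big).$$
The image of this point in $\operatorname{holim}_qF(H)=F(H)^{|Q|}$ is $|Y|$. The space $\operatorname{holim}_qF(Y_q)$ is contractible. So the space of extensions includes, by a weak equivalence, into
$$F(H)^{|Q^\triangleleft|}\times_{F(H)^{|Q|}}\operatorname{holim}_qF(Y_q)\ \simeq\ F\big(H\times_{H^{|Q|}}\lim_qY_q\big)\ \simeq\ F(Z).$$
All these maps are natural in Θ. The first claim now follows from (F2).

An extension of the functor gives, in the same way, a point of the contractible space $\operatorname{holim}_{Q^\triangleleft}F(Y)\simeq F(Y_\bot)$. This space maps to the displayed pullback by the map induced by $Y_\bot\to Z$. That proves the second claim. ∎

The next lemma connects simplices with associahedra.

**Lemma 5.2.** Let k ≥ 2, and let $X$ be a (k−1)-restricted semisimplicial type in a context Γ. Let $C\subseteq\partial\Delta^k$ consist of the spine and the edge $\{0,k\}$. Then restriction gives an equivalence
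$$X(\partial\Delta^k)\simeq\lim_{T\in\partial\mathcal K_k}X(\Delta^T)\qquad\text{in }\mathcal C(\Gamma)/X(C).$$

*Proof.* Let $S$ be a simplex of $\partial\Delta^k$ that is not in $C$. We first show that the downward closed subposet
$$P_S=\{T\in\partial\mathcal K_k:S\in\Delta^T\}$$
is contractible.

Some side $d$ of the convex hull of $S$ is a diagonal of the polygon. If $|S|=2$, take $d=S$. If $|S|\ge3$, such a side exists because $S\ne[k]$. The diagonal $d$ does not separate vertices of $S$, whereas any diagonal crossing $d$ does. So $\{d\}\in P_S$, and $T\cup\{d\}\in P_S$ for every $T\in P_S$. The inclusions $T\subseteq T\cup\{d\}\supseteq\{d\}$ contract $P_S$.

Now we prove that $X(L)\simeq\lim_TX(L\cap\Delta^T)$ for every subcomplex $C\subseteq L\subseteq\partial\Delta^k$, adding one simplex at a time. For $L=C$, all the objects are terminal.

Suppose the claim holds for $L$, and let $L'=L\cup\{S\}$. Then $\lim_TX(L'\cap\Delta^T)$ is the limit, in the slice over $X(L)$, of the diagram
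$$T\mapsto X(L)\times_{X(L\cap\Delta^T)}X(L'\cap\Delta^T).$$
This diagram is constant at $X(L')$ on $P_S$ and is terminal elsewhere. Since $P_S$ is downward closed, it is the right Kan extension of the constant diagram on $P_S$. Since $P_S$ is contractible, its limit is $X(L')$. ∎

### 5.3 Induction on cells

Suppose the comparison map is an equivalence for the earlier cells, and let Γ be the corresponding semi-Segal context. It suffices to show that the next block of $\mathsf{Seg}_{m,D}$ represents, through ξ, the presheaf of extensions of the boundary that ξ prescribes for the next cell.

*The cell $\mu_k$.* We have $\mathcal K_k=(\partial\mathcal K_k)^\triangleleft$ and $X(C)=\mathsf{Sp}_k.H_k$. By Lemmas 5.1 and 5.2, the extensions are represented by $\prod_fZ_k(f)$. By the last part of Lemma 5.1, the comparison takes the boundary of the centre of $X_k(f)$. This is an equivalence by Lemma 2.2. For $k=2$, it returns the composition of $X$.

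*The cell $\nu_{0,0}$.* Both sides are $\prod_x\mathsf{Hom}(x,x)$, and the comparison is the identity.

*The cell $\nu_{a,b}$, with $k=a+b\ge1$.* Write $\mathcal K=\mathcal K_{k+1}$. Then $\mathcal K\times J=Q^\triangleleft$, with least element $(\emptyset,*)$, and $|Q|$ is the boundary of the cell. The restriction of (5) to $Q$ uses only earlier fields. We compute its limit over $H_k$. Let $f^e$ be the spine $f$ with $e$ inserted at vertex $a$.

The nerve of $Q$ is the union of the nerves of
$$Q_0=(\mathcal K\times\{0\})\cup(\partial\mathcal K\times J)\qquad\text{and}\qquad Q_1=\mathcal K\times\{1\}.$$
They meet in $\partial\mathcal K\times\{1\}$. The limits over these three posets are as follows.

- The limit over $Q_1$ is $X_{k+1}(f^e)$, because $Q_1$ has a least element.
- The limit over $\partial\mathcal K\times\{1\}$ is $Z_{k+1}(f^e)$, by Lemma 5.2 and because substitution preserves limits.
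- The left leg of (5) is the identity. So restriction from $\partial\mathcal K\times J$ to $\partial\mathcal K\times\{0\}$ induces an equivalence on limits. Every chain in $Q_0$ lies in one of its two displayed parts. Hence the limit over $Q_0$ is the limit over $\mathcal K\times\{0\}$, which is $X_k(f)$.

The limit cone on $Q_0$ consists of the restriction maps and their composites with the $s_T$. So the induced map $X_k(f)\to Z_{k+1}(f^e)$ is $x\mapsto\partial s(x)$. The limit over $Q$ is therefore
$$X_k(f)\times_{Z_{k+1}(f^e)}X_{k+1}(f^e)\ \simeq\sum_{x:X_k(f)}A_{k+1}(\partial s(x)).$$

The field $s^{a,b}$ extends the diagram to $Q^\triangleleft$ by the cone $x\mapsto(x,s^{a,b}(x))$. By Lemma 5.1, the comparison is thus the map
$$\prod_f\ \prod_{x:X_k(f)}A_{k+1}(\partial s(x))\longrightarrow\prod_f\ \sum_{x:X_k(f)}A_{k+1}(\partial s(x))$$
that evaluates at the centre of $X_k(f)$. It is an equivalence because $X_k(f)$ is contractible.

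This completes the induction. By (F1), the resulting equivalence in $\mathcal C(G)$ is given by a term that HoTT proves to be an equivalence. ∎

## 6. Proof of Theorem A

By Theorem B, $\mathsf{Cat}_n$ is equivalent to the type of semi-Segal n-types equipped with an element of $\prod_y\mathsf{Deg}_{n+1}(y)$ and a proof of univalence.

In such a structure, composition is associative and unital. For n ≥ 1 this follows from $A_3$, $s^{1,0}$ and $s^{0,1}$. For n = 0 it holds because the hom-types are propositions. So Lemma 2.3 lets us replace univalence by completeness.

In a complete semi-Segal n-type, each object $y$ is the target of a neutral edge. By parts 1 and 3 of Theorem C, the type $\prod_y\mathsf{Deg}_{n+1}(y)$ is contractible. Removing this component leaves exactly the type of complete semi-Segal n-types. ∎

There is also a statement without truncation. For m ≥ 3, let $\mathsf W_m$ be the type of univalent elements of $\mathsf{Wild}_{m,D_m}$. Let $\mathsf C_m$ be the type of complete m-restricted semi-Segal types. Theorem B and Lemma 2.3 give maps $N_m:\mathsf W_m\to\mathsf C_m$.

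**Corollary 6.1.** There are maps $R_m:\mathsf C_{m+2}\to\mathsf W_m$ such that $N_mR_m$ and $R_mN_{m+2}$ are equal to the restriction maps. Thus the towers $(\mathsf W_m)$ and $(\mathsf C_m)$ are pro-isomorphic up to homotopy.

*Proof.* To define $R_m$, construct degeneracies of shape $D_{m+1}$ by Theorem C(1), restrict them to $D_m$, and apply Theorem B and Lemma 2.3. The claim about $N_mR_m$ is immediate. By Theorem C(2), any two degeneracy structures of shape $D_{m+1}$ have equal restrictions to $D_m$. This gives the claim about $R_mN_{m+2}$. ∎

## 7. Proof of Theorem D

By Theorem B, we may work with degeneracies on a semi-Segal n-type. The fields $s^{a,b}$ with $a+b=n$ take values in $A_{n+1}$. By Lemma 2.1(c), their types are propositions.

**The outer axioms are redundant.** Suppose all fields other than $s^{0,n}$ and $s^{n,0}$ are given. It suffices to construct these two, and by symmetry we treat $s^{0,n}$. Since n ≥ 2, the edge $e=s(y)$ is neutral.

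Let $x:X_{0,n}(y)$. By the proof of Lemma 2.1(a), the projection
$$X_{n+1}\to X\big(\Delta^{[0,1]}\cup\Delta^{[1,n+1]}\big)$$
has contractible fibres. So there is $x':X_{1,n}(y)$ whose first edge is $e$ and whose face opposite vertex 0 is $x$.

Consider the formula for the (n+2)-simplex $s(x')$. Its top component would use $s^{1,n}$, and its component opposite vertex 0 would be $s^{0,n}(x)$. Every other component uses only $x'$ and fields $s^{a,b}$ with $a\le1$ and $b\le n-1$. These fields are given, because n ≥ 2.

We therefore have a $\Lambda^{n+2}_0$-horn with neutral first edge $e$. By Lemma 2.1(b) it has a filler. The new face of that filler is the required element of $A_{n+1}(\partial s(x))$.

**The inner axioms are independent.** Fix $a,b\ge1$ with $a+b=n$. We give a counterexample in the simplicial set model [KL].

Let $M$ be the standard simplicial abelian group $K(\mathbb F_2,n)$. Maps $L\to M$ are the normalised $n$-cocycles on $L$. Put
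$$X_p=\{i_0\le\dots\le i_p\text{ in }\mathbb Z\}\times M^{\Delta^p}.$$
As a semisimplicial space this is Reedy fibrant, and it satisfies the Segal condition. Its hom-spaces are empty or are path spaces of $M$, so they are (n−1)-types. The neutral edges are those with $i_0=i_1$, so it is complete. It has strict degeneracies, and we shall alter one of them.

For integer sequences $u$ and $v$ of lengths $a-1$ and $b-1$, put
$$w(u,v)=\begin{cases}1&\text{if }u=(-(a-1),\dots,-1)\text{ and }v=(1,\dots,b-1),\\0&\text{otherwise.}\end{cases}$$
For an $\mathbb F_2$-valued function of two sequences, let $\delta_L$ sum over all deletions of one entry from the first sequence. Let $\delta_R$ do the same for the second. Then $\delta_R^2=0$. Put $c=\delta_Rw$.

Let $\gamma:\Delta^n\to M$ be the cocycle with value 1 on the top simplex. It vanishes on $\partial\Delta^n$. For $x\in X_{a-1,b}(y)$, let $u$ and $v$ be its integer labels to the left and to the right of the marked vertex. Alter the $n$-simplex $s(x)$ by adding $c(u,v)\gamma$ to its $M$-component. This leaves its boundary unchanged. Since $(a-1,b)$ is maximal in $D_n$, we still have a degeneracy structure of shape $D_n$. It is univalent by Lemma 2.3.

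Now let $a'+b'=n$, and let $x$ be a point of $X_{a',b'}(y)$ with labels $u,v$. The $M$-component of $\partial s(x)$ is a cocycle on $\partial\Delta^{n+1}$. It extends to $\Delta^{n+1}$ exactly when its values on the $n$-faces sum to zero. Before the alteration this sum was zero. After the alteration it is:

- $(\delta_Lc)(u,v)$ if $(a',b')=(a,b)$;
- $(\delta_Rc)(u,v)=0$ if $(a',b')=(a-1,b+1)$;
- $0$ in all other cases.

In this model, a family of propositions with nonempty fibres has a section. So every unit axiom other than $\nu_{a,b}$ holds.

Finally, take the marked label 0, with $u=(-a,\dots,-1)$ and $v=(1,\dots,b)$. Exactly one term of $(\delta_L\delta_Rw)(u,v)$ is nonzero, namely the one that deletes $-a$ and $b$. So the sum is 1, and $\nu_{a,b}$ fails. ∎

The altered and unaltered structures are distinct, since only one of them extends to $D_{n+1}$. So, for n ≥ 2, degeneracy structures of shape $D_n$ on a complete semi-Segal n-type need not be unique. The level n+1 in Theorem C(3) cannot be lowered to n.
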